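\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,8.5in}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\bL}{\mathbf\Lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
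\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Extra automorphisms on split unitary Shimura varieties]{Extra automorphisms on the basic stratum of split unitary Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the dimension of the locus in the basic stratum of a split unitary Shimura variety where the universal abelian variety has extra automorphisms. For data attached to division algebras we treat every prime and every signature. In particular, the analogue of Oort's conjecture holds for these data whenever the signature is neither $(1,n_0-1)$ nor $(2,2)$, and in these two cases it is decided by an arithmetic criterion. We also find the codimension of the locus in the basic Rapoport-Zink space for $\GL_{n_0}$ where the $p$-divisible group has a non-scalar automorphism of finite order. Here two families in characteristics $2$ and $3$ are excepted, and for them we prove a lower bound.
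\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Oort's conjecture}
Oort \cite[Problem 4]{EMO} conjectured that a generic principally polarized supersingular abelian variety of dimension at least $2$ has no automorphisms besides $\pm1$. After partial results by many authors, Viehmann \cite{V26} proved this outside dimensions $2$, $3$ and $4$ in characteristic $2$, where it fails. Karemaker and Yu \cite{KY} gave a second proof in odd characteristic. The conjecture says that the locus of extra automorphisms has positive codimension in the supersingular locus. Shimada and Takamatsu first improved this bound \cite{ST1} and then computed the codimension \cite{ST2}.

Now let $L$ be an imaginary quadratic field in which the prime $p=\mathfrak p\mathfrak p^*$ splits. Let $\cS_{b_0}$ be the basic stratum of a unitary Shimura variety attached to a central simple $L$-algebra $B$. We write the signature as $(m_0,c_0)$ with $1\le m_0\le c_0$, and set $n_0=m_0+c_0$. The automorphism group of every point $(A,i,\lambda)$ contains the group $\cO_L^1$ of roots of unity in $L$. We say that \emph{Oort's conjecture holds} if it equals $\cO_L^1$ on a dense open subset of $\cS_{b_0}$.

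The main theorem of Philippe, Schnelle and Viehmann \cite[Theorem 1.2]{PSV} concerns division algebras $B$ of degree $n_0$. It asserts the conjecture if $p\geq3$ and $m_0\ge2$. For $p=2$ it asserts it if $m_0\ge3$, or if $m_0=2$ and $n_0$ is odd. The signatures with $m_0=c_0$ are referred there to \cite[Section 5]{V26}; see also \cite{ST1}. In the other cases the conjecture is expected in \cite[Remark 5.8]{PSV} to fail.

In this article we compute the dimension of the locus of extra automorphisms on $\cS_{b_0}$, and we settle the remaining cases.

\subsection{Main results}
Let $g=\gcd(m_0,c_0)$ and $(m,c,n)=\frac1g(m_0,c_0,n_0)$. We set
\[\delta(a,b)=\tfrac12\bigl(ab-a-b+\gcd(a,b)\bigr).\]
By \cite{V08}, the stratum $\cS_{b_0}$ is equidimensional of dimension $d=\delta(m_0,c_0)$. For positive integers $r\mid k\mid n_0$ with $r\mid m_0$, let $\rho\in\{0,\dots,k-1\}$ be the residue of $m_0$ modulo $k$, and set
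\[d(k,r)=\frac{m_0c_0-\rho(k-\rho)}{2k}-\frac r2\left(\frac{n_0}k-\gcd\Bigl(\frac{n_0}k,\frac{m_0}r\Bigr)\right).\]

Let $Z_t\subset\cS_{b_0}$ be the closed locus of points having an automorphism of order $t$ outside $\cO_L^1$, and let $Z=\bigcup_tZ_t$. These loci depend on the lattice $\bL$ in the integral PEL datum. Let $\mathbf G$ be the similitude group of the datum.

\begin{definition}\label{def:adm}
Let $K=L(\zeta)\ne L$ for a root of unity $\zeta$. Let $k=[K:L]$, let $r_v$ be the number of places of $K$ above a finite place $v$ of $L$, and put $r=r_{\mathfrak p}$. We call $K$ \emph{admissible} if the following hold.
\begin{enumerate}
\item[(a)] $k\mid n_0$ and $r\mid m_0$.
\item[(b)] $\frac{n_0}{r_v}\inv_v(B)=0$ for all finite $v$.
\item[(c)] If a prime $\ell$ does not split in $L$ and $\mathbf G$ is not quasi-split at $\ell$, then complex conjugation fixes the primes of $K$ above $\ell$.
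\end{enumerate}
\end{definition}

Our first theorem covers all data considered in \cite{PSV}.

\begin{theorem}\label{thm:simple}
Let $p$ be any prime. Assume that $B$ is a division algebra of degree $n_0$, or more generally that $\operatorname{lcm}(\ind B,n)=n_0$.
\begin{enumerate}
\item The locus $Z_t$ is non-empty for some choice of $\bL$ if and only if $L(\zeta_t)$ is admissible. Whenever it is non-empty,
\[\dim Z_t=d(k,r).\]
\item We have $\codim Z\ge\frac14(m_0c_0-n_0)$. In particular, Oort's conjecture holds if $m_0\ge2$ and $(m_0,c_0)\neq(2,2)$.
\item For $m_0=1$, Oort's conjecture holds for all $\bL$ if and only if there is no admissible field. For signature $(2,2)$, it holds for all $\bL$ if and only if there is no admissible field with $(k,r)=(2,1)$.
\end{enumerate}
\end{theorem}

Thus the conjecture holds as soon as the depth $m_0c_0/n_0$ exceeds $1$. This includes $p=2$, $m_0=2$ and even $n_0\ge6$, contrary to the expectation recalled above. The signature $(2,2)$ is a true exception even for odd $p$; see Example~\ref{ex}.

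For general $B$, an automorphism need not generate a field, and one has to understand all torsion elements acting on the Rapoport-Zink space. Let $\M$ be the reduced Rapoport-Zink space of isoclinic $p$-divisible groups of height $n_0$ and slope $m_0/n_0$. Let $\kappa$ be the codimension of the closed locus in $\M$ where the $p$-divisible group has an automorphism of finite order outside $\Z_p^\times$. The local result behind the main theorem of \cite{PSV} is that $\kappa\ge1$ under suitable hypotheses \cite[Proposition 5.6]{PSV}. Put
\[\kappa_1=\min_{k\mid n_0,\ k>1}\bigl(d-d(k,1)\bigr)\]
and
\[\eps=\begin{cases}
n+\binom m2&\text{if }p=2,\\
\max\bigl(0,\frac n2-\frac{(m-1)(c-m)}4\bigr)&\text{if $p=3$ and $n$ is even},\\
\frac n{p-1}&\text{if $p\ge5$, $m=1$ and $(p-1)\mid n$},\\
0&\text{otherwise.}
\end{cases}\]

\begin{theorem}\label{thm:local}
\leavevmode
\begin{enumerate}
\item If $g=1$, then $\kappa=\kappa_1$. If $g\ge2$ and $(p,g)\ne(2,2),(3,3)$, then
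\[\kappa=\min\bigl(\kappa_1,\ (g-1)mc-\eps\bigr).\]
For $g\ge5$ this minimum equals $(g-1)mc-\eps$.
\item For $(p,g)=(2,2)$, resp.~$(3,3)$, the same minimum is a lower bound for $\kappa$ once $\eps$ is replaced by $c+\binom m2$, resp.~by $c$.
\item We have $\kappa=0$ exactly in the following cases: $m_0=1$; the signature is $(2,2)$; or $p=2$ and the signature is $(3,3)$ or $(2,c_0)$ with $c_0$ even.
\end{enumerate}
\end{theorem}

For example, in signature $(g,g)$ with $g\ge5$ we get $\kappa=g-3$ for $p=2$, $\kappa=g-2$ for $p=3$, and $\kappa=g-1$ for $p\ge5$. In the two families of part (2) the formula of part (1) can fail (Remark~\ref{rem:exc}), and we do not determine $\kappa$ there in general.

\begin{theorem}\label{thm:general}
For every split unitary datum, $\codim Z\ge\kappa$. If $B=L$, $g\ge2$ and $(p,g)\ne(2,2),(3,3)$, then the minimum of $\codim Z$ over all lattices $\bL$ is
\[\min\Bigl(\{(g-1)mc-\eps\}\cup\{d-d(k,r)\mid K\text{ admissible}\}\Bigr).\]
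In particular, the bound $\kappa$ is attained for every $p$ and every signature with $g\ge5$.
\end{theorem}

\subsection{Overview of the paper}
In Section~\ref{sec:sv} we express $Z$ through fixed loci in $\M$ and decide which torsion elements exist globally. Section~\ref{sec:rz} contains the two main tools. The first bounds the dimension of the locus where Frobenius has a given Jordan type, by adapting an argument of Kazhdan and Lusztig \cite{KL} for affine Springer fibers. The second bounds spaces of homomorphisms of Dieudonn\'e modules in terms of the same Jordan types. In Section~\ref{sec:fix} we compute dimensions of fixed loci and prove Theorem~\ref{thm:local}. For an element $\gamma$ of order $p$ we split off the kernel of $\gamma-1$ and use the dimension formula for affine Deligne-Lusztig varieties over $\Q_p(\zeta_p)$, as Shimada and Takamatsu \cite{ST2} do in the Siegel case. Jordan types also appear in their estimates. Our two tools control the gluing of the two parts for arbitrary slopes. Section~\ref{sec:global} contains the proofs of Theorems~\ref{thm:simple} and~\ref{thm:general}.

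\section{Split unitary Shimura varieties}\label{sec:sv}

\subsection{The PEL datum and $p$-adic uniformization}
Let $\F=\overline\F_p$ and $W=W(\F)$. Let $B$ be a central simple $L$-algebra, split at $p$, with a positive involution of the second kind. Let $\mathbf V$ be a non-degenerate skew-hermitian $B$-module such that $\End_B(\mathbf V)$ has degree $n_0$ and the similitude group $\mathbf G$ has signature $(m_0,c_0)$. Fix an order $\cO_B\supset\cO_L$ which is stable under the involution and maximal at $p$. By a lattice $\bL$ we mean an $\cO_B$-lattice in $\mathbf V$ on which the pairing is integral and which is self-dual at $p$.

For $K^p$ sufficiently small, let $\cS$ be the associated moduli scheme over $\F$ of polarized abelian varieties with $\cO_B$-action and level structure. As in \cite[Section 2]{PSV}, objects are taken up to isomorphism. The group $\Aut(A,i,\lambda)$ consists of the $\cO_B$-linear automorphisms of $A$ preserving $\lambda$; the level structure is ignored. These groups form a finite unramified group scheme over $\cS$, so the $Z_t$ are closed and almost all of them are empty.

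We recall the uniformization of the basic stratum \cite[6.29, 6.30]{RZ}, compare \cite[Section 3]{PSV}. The Hasse principle for $\mathbf G$ holds by \cite[\S7]{Kot}. Fix a basic point $(A,i,\lambda)$ and let $E=\End_{\cO_B}(A)\otimes\Q$, with Rosati involution $\dagger$. Then $E$ is a central simple $L$-algebra of degree $n_0$, and
\begin{equation}\label{eq:E}
E\otimes\A_f^p\cong\End_B(\mathbf V)\otimes\A_f^p,\qquad E_{\mathfrak p}\cong\End(N,F).
\end{equation}
The first isomorphism respects the involutions. In the second, after possibly exchanging $\mathfrak p$ and $\mathfrak p^*$, the isocrystal $(N,F)$ is isoclinic of height $n_0$ and slope $m_0/n_0$. If $I$ denotes the similitude group of $(E,\dagger)$, then
\[\cS_{b_0}\cong I(\Q)\backslash(\M\times\Z)\times\mathbf G(\A_f^p)/K^p .\]
The group $I^1=\{\gamma\in E\mid\gamma^\dagger\gamma=1\}$ acts trivially on $\Z$ and acts on $\M$ through $J=\Aut(N,F)$. We write $\M^\gamma$ for the fixed locus of $\gamma\in J$.

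\begin{lemma}\label{lem:unif}
Let $T_t$ be the set of $\gamma\in I^1\setminus L$ of order $t$ that stabilize a lattice in the $\mathbf G(\A_f^p)$-orbit of $\bL^p=\bL\otimes\widehat\Z^{(p)}$. Then $Z_t\neq\emptyset$ if and only if $T_t\neq\emptyset$, and in that case
\[\dim Z_t=\max_{\gamma\in T_t}\dim\M^\gamma.\]
Every $\gamma\in I^1\setminus L$ of order $t$ lies in $T_t$ for some choice of $\bL$.
\end{lemma}

\begin{proof}
The automorphism group at the point represented by $(x,y)\in(\M\times\Z)\times\mathbf G(\A_f^p)$ is the stabilizer of $x$ and $y\bL^p$ in $I^1$. An element of finite order has a fixed point in $\M$, namely the sum of the translates of any Dieudonn\'e lattice. The uniformization map is quasi-finite on each irreducible component. Hence $\dim Z_t\geq\dim \M^\gamma\geq0$ for $\gamma\in T_t$.

Conversely, $\cS_{b_0}$ is covered by the images of finitely many $C\times\{y\}$, with $C$ a projective irreducible component of $\M\times\Z$. The elements of $I^1$ that stabilize $y\bL^p$ and have a fixed point in $C$ are bounded at every place, because $\dagger$ is positive. So there are finitely many of them, and the preimage of $Z_t$ in $C$ is a finite union of sets $C^\gamma$ with $\gamma\in T_t$.

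For the last assertion, replace $\bL^p$ by $\sum_j\gamma^j\bL^p$ and multiply by an integer prime to $p$ to make the pairing integral.
\end{proof}

\subsection{Embeddings compatible with the involution}
We use Landherr's classification of hermitian forms in the following shape, see \cite[Chapter 10, \S6]{Sch} or \cite[\S5]{Bor}. Let $C$ be a central simple algebra over a CM field $K$ with a positive involution $*$ of the second kind, and let $K^+$ be the maximal real subfield of $K$. Then $\Nrd$ induces a bijection from the totally positive elements $u=u^*$ of $C$, modulo $u\sim a^*ua$, to the totally positive elements of $K^+$, modulo $\Nm_{K/K^+}(K^\times)$.

For maximal subfields, the local-global principle in the next lemma is due to Prasad and Rapinchuk \cite{PR}.

\begin{lemma}\label{lem:emb}
Let $K\subset E$ be an $L$-subalgebra and let $\zeta$ denote a root of unity. Consider the property that $\dagger$ induces complex conjugation on some $E^\times$-conjugate of $K$.
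\begin{enumerate}
\item If $K\cong L\times L(\zeta)$, the property holds.
\item If $K\cong L(\zeta)$, it is equivalent to condition (c) of Definition~\ref{def:adm}.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be the $\Q$-vector space of all $u=u^\dagger\in E$ with $x^\dagger u=u\bar x$ for all $x\in K$. We have $E_\R\cong\Mat_{n_0}(\mathbb C)$, and $S_\R$ contains the Gram matrix of any inner product for which the eigenspaces of $K$ are orthogonal. By density, $S$ contains a positive element $u_0$. The positive involution $x^*=u_0^{-1}x^\dagger u_0$ induces complex conjugation on $K$ and preserves the centralizer $C$ of $K$.

If $w=w^*\in C$ is totally positive, then $u_0w$ is a positive element of $S$. Suppose that $\Nrd_E(u_0w)$ is a norm from $L$. Then $u_0w=a^\dagger a$ for some $a\in E^\times$, and $\dagger$ induces complex conjugation on $aKa^{-1}$. In case (1), $C$ has a factor that is central over $L$, and Landherr's theorem for this factor provides such a $w$.

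In case (2), let $\ell$ be non-split in $L$. By \eqref{eq:E}, the algebra $E\otimes\Q_\ell$ is a matrix algebra, and $\dagger$ is adjoint to a hermitian form with similitude group $\mathbf G_{\Q_\ell}$. Since $K/\Q$ is abelian, complex conjugation fixes either all or none of the primes above $\ell$. In the second case $K\otimes\Q_\ell$ contains an idempotent $e$ with $e+\bar e=1$. Then $n_0$ is even, and every involution inducing complex conjugation on $K$ is hyperbolic at $\ell$. This proves that (c) is necessary.

Assume (c), and let $\Sigma$ be the set of primes at which $\Nrd_E(u_0)$ is not a local norm from $L$. Its cardinality is even. Let $\ell\in\Sigma$. If complex conjugation moved the primes above $\ell$, then $*$ would be hyperbolic at $\ell$, while $\dagger$ would have the other discriminant. So $\mathbf G$ would not be quasi-split at $\ell$, contradicting (c). We can thus choose above each $\ell\in\Sigma$ one place of $K^+$ that does not split in $K$. By class field theory there is a totally positive $z\in K^+$ which fails to be a local norm from $K$ exactly at these places. Choose $w$ with $\Nrd_C(w)\equiv z$ modulo norms. Then $\Nrd_E(u_0w)\equiv\Nrd_E(u_0)\Nm_{K^+/\Q}(z)$ is everywhere a local norm from $L$, hence a norm.
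\end{proof}

\section{The Rapoport-Zink space}\label{sec:rz}

\subsection{Dieudonn\'e lattices}
In this section $N$ denotes any isoclinic isocrystal \emph{of type $(a,b)$}, that is, of height $a+b$ and slope $\frac a{a+b}$, with $a,b\ge1$. Let $V=pF^{-1}$, let $\D=W[F,V]$ be the Dieudonn\'e ring, and let $\M(N)$ be the set of $\D$-stable lattices in $N$. For $M\in\M(N)$, the quotients $M/FM$ and $M/VM$ have lengths $a$ and $b$. We view sets of lattices inside the Witt vector affine Grassmannian. There $\M(N)$ is the perfection of the reduced Rapoport-Zink space \cite[Section 3]{Zhu}. All varieties below are perfect, which does not affect dimensions.

Suppose that a field $K=\Q_p(\zeta)$ acts on $N$, for a root of unity $\zeta$. Let $f$ be its residue degree and $h=(a+b)/[K:\Q_p]$. The field $K$ is unramified over a totally ramified extension $K_1$ of $\Q_p$, so the $\cO_K$-stable lattices form the affine Grassmannian of the unramified group $\operatorname{Res}_{K/K_1}\GL_h$. If $FM\subset M$, the relative position $\mu$ of $M$ and $FM$ consists of $f$ partitions, each with at most $h$ parts, of total size $a$. Let $(a_\tau)$ be the list of the column lengths of all these partitions. For every such $\mu$, the affine Deligne-Lusztig variety $X_\mu$ of lattices with this relative position is non-empty \cite{Gas}. The dimension formula \cite[Theorem 3.1]{Zhu} reads
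\begin{equation}\label{eq:dim}
\dim X_\mu=\tfrac12\Bigl(\sum_\tau a_\tau(h-a_\tau)-h+\gcd(a,h)\Bigr).
\end{equation}
In particular $\dim\M(N)=\delta(a,b)$. If $K$ is totally ramified with uniformizer $\pi$, then for $\cO_K$-stable lattices we obtain
\begin{align}
\dim\{M\mid FM\subset M\}&=\delta(a,h),\label{eq:dimF}\\
\dim\{M\mid \pi M\subset FM\subset M\}&=\delta(a,h)-\tbinom a2\qquad\text{if }a\le h.\label{eq:dimmin}
\end{align}

The following lemma is a standard step in proofs of the dimension formula, compare \cite{GHKR,V08}.

\begin{lemma}\label{lem:ext}
Let $N=N_1\oplus N_2$ with $N_i$ of type $(m_i,c_i)$, and let $M_i\in\M(N_i)$. Then
\[f\longmapsto\{(x,y)\in M_1\times N_2\mid y+M_2=f(x)\}\]
identifies $\Hom_\D(M_1,N_2/M_2)$ with the set of $M\in\M(N)$ such that $\pr_1M=M_1$ and $M\cap N_2=M_2$. This set has dimension
\[m_1c_2=\dim\M(N)-\dim\M(N_1)-\dim\M(N_2).\]
\end{lemma}

\begin{proof}
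The identification is clear, and the displayed equality follows from the formula for $\delta$. On $\Hom_W(N_1,N_2)$ consider the operator $\Phi(f)=FfF^{-1}$, which has slope zero. Let $Q=\Hom_W(M_1,M_2)$ and
\[Q'=\{u\mid u(FM_1)\subset M_2,\ pu(M_1)\subset FM_2\}.\]
Then $Q'/Q=\Hom_W(M_1/FM_1,p^{-1}FM_2/M_2)$ has length $m_1c_2$. The map $M_1\to N_2/M_2$ induced by $f$ commutes with $F$ and $V$ if and only if $(\Phi-1)f\in Q'$. For lattices $P\subset Q$ and $P'\supset Q'$ fixed by $\Phi$, the Lang map $\Phi-1$ on $P'/P$ is surjective with finite kernel. So the preimage of $Q'/P$, taken modulo $Q/P$, has dimension $m_1c_2$.
\end{proof}

\subsection{Jordan types}
Let $H$ be a finite-dimensional $\F$-vector space with a nilpotent semilinear operator $F$. Its \emph{type} is the partition $\nu(H)$ with parts $\nu_j=\dim F^{j-1}H/F^jH$ for $j\geq1$. So $\nu_j$ counts the Jordan blocks of size at least $j$. For partitions we put
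\[|\nu|=\sum_j\nu_j,\qquad\beta(\nu)=\sum_j\binom{\nu_j}2,\qquad\langle\nu,\nu'\rangle=\sum_j\nu_j\nu_j'.\]
Then
\begin{equation}\label{eq:part}
\min(|\nu|,|\nu'|)\le\langle\nu,\nu'\rangle\le\beta(\nu)+\beta(\nu')+\min(|\nu|,|\nu'|).
\end{equation}
For the first inequality, consider the partition with fewer parts. The second follows from $xy\le\binom x2+\binom y2+\min(x,y)$ for integers $x,y\geq0$.

\begin{proposition}\label{prop:KL}
Let $\Pi$ be either $V$ or a uniformizer of a totally ramified field $\Q_p(\zeta)$ acting on $N$. Let $\X$ be the space of lattices stable under $F$ and $\Pi$. Then for every partition $\nu$,
\[\dim\{M\in\X\mid\nu(M/\Pi M)=\nu\}\le\dim\X-\beta(\nu).\]
\end{proposition}

\begin{proof}
We follow the proof of equidimensionality in \cite[\S4]{KL}. For $M\in\X$, the quotient $H=M/\Pi M$ is killed by $p$, the operator $F$ is nilpotent on it, and its length $s$ is independent of $M$. We may assume $s\ge2$.

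Let $\Y$ be the space of increasing chains $(M_i)_{i\in\Z}$ in $\X$ with $\len M_i/M_{i-1}=1$ and $M_{i-s}=\Pi M_i$. The fiber of $\Y\to\X$, $M_\bullet\mapsto M_0$, over $M$ is the variety of complete $F$-stable flags in $H$. In particular $D=\dim\Y$ is finite. The fiber contains all refinements of the flag $(F^jH)_j$, so it has dimension at least $\beta(\nu(H))$. It thus suffices to show that $D\le\dim\X$.

By surjectivity of the reduced norm, the automorphisms of $N$ commuting with $F$ and $\Pi$ permute the possible volumes of $M_0$ transitively. So we may fix this volume. Call two chains \emph{$i$-adjacent} if they differ exactly in the terms with index congruent to $i$ modulo $s$.

\emph{Step 1. If a chain $x$ lies on an irreducible closed subvariety $C$ of dimension $D$, then every $i$-adjacent chain $x'$ also lies on such a subvariety.}
Let $\Y_i\subset\Y$ be the locus where $FM_{i+1}\subset M_{i-1}$. It is the zero locus of the map of line bundles
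\[F\colon\sigma^*(M_{i+1}/M_i)\to M_i/M_{i-1}.\]
At $x$, the plane $M_{i+1}/M_{i-1}$ is the sum of two $F$-stable lines, so $F$ kills it. Hence $x,x'\in\Y_i$. On $\Y_i$ every line in this plane may serve as $M_i/M_{i-1}$. Therefore the map $q$ that forgets the terms with index congruent to $i$ makes $\Y_i$ a $\mathbb P^1$-bundle.

Let $C'$ be a component of $C\cap\Y_i$ through $x$. It has dimension at least $D-1$. The subvariety $C''=q^{-1}(q(C'))$ is irreducible and closed, and it contains $C'$ and $x'$. If $C''=C'$, then $x'\in C$. Otherwise $\dim C''\ge D$, and $C''$ is as required.

\emph{Step 2. Any two chains $M_\bullet$, $M'_\bullet$ are joined by a sequence of adjacent chains.}
Let $w(i)$ be the least $j$ with $M_i\subset M_{i-1}+M'_j$. This is the Jordan-H\"older permutation of the two chains, and exchanging the chains inverts it. It satisfies $w(i+s)=w(i)+s$, so it has finitely many inversions up to translation by $s$. If $w$ is increasing, the chains agree up to a shift, and the shift is trivial because the volumes agree. Otherwise choose $i$ with $w(i)>w(i+1)$. Replace $M_i$ by
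\[M_{i-1}+\bigl(M_{i+1}\cap M'_{w(i+1)}\bigr),\]
and make the same change periodically. This lattice is stable under $F$ and $\Pi$. By the definition of $w$, it defines a line in $M_{i+1}/M_{i-1}$ different from $M_i/M_{i-1}$. The new chain is $i$-adjacent to the old one. Its permutation arises from $w$ by periodically exchanging $w(i)$ and $w(i+1)$, so it has one inversion fewer. We conclude by induction.

\emph{Step 3.} By Steps 1 and 2, every non-empty open subset of $\Y$ has dimension $D$. Consider the open subset where $M_0/\Pi M_0$ is a single Jordan block. There the $F$-stable flag is unique, so this subset injects into $\X$. To see that it is non-empty, choose $v$ such that $\D v$ is a lattice \cite[Lemma 4.8]{V08}. The vectors $F^jv$ span $N$, since their span is also $V$-stable. Hence $W[F,\Pi]v$ is a lattice with the required property. This proves $D\le\dim\X$.
\end{proof}

\begin{lemma}\label{lem:hom}
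Let $M\in\M(N)$. Let $H$ be a $\D$-module of finite length, killed by $p$, on which $F$ and $V$ are nilpotent. Then
\[\dim\Hom_\D(M,H)\le\langle\nu(M/VM),\nu(H)\rangle,\]
with equality if $VH=0$. The inequality also holds with the roles of $F$ and $V$ exchanged.
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_\alpha\in M$ lift generators of the Jordan blocks of $M/VM$, of sizes $l_1,\dots,l_\alpha$. They generate $M$ over $\D$. Since $FV=p$, the space $VM/pM$ is spanned by the $V^jv_t$ with $j\ge1$. As $F^{l_s}v_s\in VM$, the map $f\mapsto(f(v_s))_s$ embeds $\Hom_\D(M,H)$ into a closed subgroup $\Gamma\subset H^\alpha$ defined by equations of the form
\[F^{l_s}x_s=\sum_{t}\sum_{j\ge1}c_{stj}V^jx_t\qquad(1\le s\le\alpha),\]
with $c_{stj}\in\F$.

Choose a basis of $H$. Each coordinate of $F^lx$ is the $p^l$-th power of a linear form, and these linear forms cut out $\ker F^l$. Each coordinate of $V^jx$ is the $p^{-j}$-th power of a linear form. Raise the equations to a large power of $p$ to make them polynomial. Then the left-hand sides, whenever non-zero, are the forms of highest degree. Considering the closure of $\Gamma$ in projective space gives
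\[\dim\Gamma\le\sum_s\dim\ker(F^{l_s}|H)=\sum_s\sum_{j\le l_s}\nu_j(H)=\langle\nu(M/VM),\nu(H)\rangle.\]
If $VH=0$, then $\Hom_\D(M,H)=\bigoplus_s\ker(F^{l_s}|H)$, and equality holds.

With $F$ and $V$ exchanged, the left-hand sides become the forms of lowest degree. They bound the dimension of the tangent cone of $\Gamma$ at $0$, which is $\dim\Gamma$ because $\Gamma$ is a group.
\end{proof}

\subsection{Lattices with $VM\subset FM$}
The following families will show that our bounds are attained. They are constructed from a single generator, like the lattices of $a$-number $1$ in \cite{dJO,V08}. Let $U=VF^{-1}$, and let $R=W[F,U]\supset\D$.

\begin{lemma}\label{lem:R}
Assume $a\le b$. The lattices of the form $M=Rv$ form a subset of $\M(N)$ of dimension at least $\delta(a,b)-\binom a2$. They satisfy $VM\subset FM$, and $v,Uv,\dots,U^{a-1}v$ is a basis of $M/FM$.
\end{lemma}

\begin{proof}
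The last assertions follow from $V=FU$. Write $(a,b)=(g'a',g'b')$ with $a',b'$ coprime. By the Dieudonn\'e-Manin classification there is a decreasing chain of lattices $P_j$ with
\[\len P_j/P_{j+1}=g',\qquad FP_j=P_{j+a'},\qquad VP_j=P_{j+b'}.\]
They are $R$-stable. By \cite[Section 4]{V08}, see also \cite[Lemmas 3.11 and 3.13]{PSV}, there are $t\geq1$ and a dense open $\Omega\subset P_0/P_t$ such that $P_t\subset\D v$ whenever $v\in P_0$ maps into $\Omega$. For such $v$, the module $Rv$ is a lattice between $P_t$ and $P_0$, and it depends only on $v$ modulo $P_t$. This settles the case $a=b$, where the claimed bound is $0$.

Let $u=b-a>0$. The fiber of $v\mapsto Rv$ over $M$ lies in $M/P_t$. So it suffices to show that $\len P_0/Rv\ge\delta(a,u)=\delta(a,b)-\binom a2$. Put $j_0=au/g'$, so that $P_0/P_{j_0}$ has length $au$. Since $p=F^2U$, the length of the image of $Rv$ in $P_0/P_{j_0}$ is at most the number of monomials $F^iU^j$ with $ia'+j(b'-a')<j_0$. This condition means $i/u+j/a<1$, so their number is $\frac12\bigl((a+1)(u+1)-(g'+1)\bigr)$. Subtracting it from $au$ gives $\delta(a,u)$.
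\end{proof}

\section{Fixed loci of torsion elements}\label{sec:fix}
From now on $N$ has type $(m_0,c_0)$, and $\M=\M(N)$.

\subsection{Elements whose eigenvalues have the same order}

\begin{proposition}\label{prop:field}
Let $\gamma\in J$ have finite order, and assume that all its eigenvalues are primitive $t$-th roots of unity. Suppose that $\Q_p[\gamma]$ has degree $k$ and is a product of $r$ fields which cut $N$ into summands of equal height. Then $\dim\M^\gamma=d(k,r)$. If $k>1$, then
\begin{equation}\label{eq:quarter}
d-d(k,r)\ge\tfrac14(m_0c_0-n_0).
\end{equation}
\end{proposition}

\begin{proof}
The ring $\Z_p[\gamma]$ is a torsion-free quotient of $\Z_p\otimes\Z[\zeta_t]$, hence is the maximal order. So $\M^\gamma$ is the product, over the $r$ summands, of the spaces of $\Z_p[\zeta_t]$-stable Dieudonn\'e lattices. We apply \eqref{eq:dim} to each summand, with $a=m_0/r$ and $h=n_0/k$. The condition $pM\subset FM$ says that the number of columns of each partition is at most the ramification index. Allowing zeros, we thus have $k/r$ integers $0\le a_\tau\le h$ with sum $m_0/r$, subject to no other condition. The dimension is largest when they differ by at most $1$. Over all summands, $\rho$ of the $k$ integers are then equal to $\lfloor m_0/k\rfloor+1$ and the others to $\lfloor m_0/k\rfloor$. Hence
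\[\sum_\tau a_\tau(h-a_\tau)=\frac{m_0c_0-\rho(k-\rho)}k,\]
which gives $\dim\M^\gamma=d(k,r)$.

Since $\gcd(h,m_0/r)\le\min(g,h)$, we have $2d(k,r)\le(m_0c_0-n_0)/k+g$, whereas $2d=m_0c_0-n_0+g$. This proves \eqref{eq:quarter} if $m_0\geq2$. For $m_0=1$ its right-hand side is negative.
\end{proof}

\subsection{Elements of order $p$ with eigenvalue $1$}
Let $\gamma\in J$ have order $p$ and eigenvalue $1$. Then $N=N_1\oplus N_2$, where $\gamma$ is trivial on $N_1\neq0$ and generates $K=\Q_p(\zeta_p)$ on $N_2\ne0$. Let $\pi=\gamma-1\in K$, a uniformizer. The summand $N_i$ has type $(m_i,c_i)=(g_im,g_ic)$ with $g_1+g_2=g$. We put
\[h=\frac n{p-1},\qquad h_2=g_2h.\]
Only $h_2$ need be an integer. Define the integer $\eps(\gamma)$ by
\[\dim\M^\gamma=\delta(m_1,c_1)+\delta(m_2,c_2)+\eps(\gamma),\]
so that $\codim\M^\gamma=g_1g_2mc-\eps(\gamma)$.

Let $M\in\M$ correspond to $(M_1,M_2,f)$ under Lemma~\ref{lem:ext}. Then $M$ is $\gamma$-stable if and only if $\pi y\in M_2$ for all $(x,y)\in M$. Equivalently, $\pi M_2\subset M_2$ and $\pi f=0$. Thus $\M^\gamma$ is fibered over the pairs $(M_1,M_2)$ with $M_2$ stable under $\cO_K$, with fibers
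\begin{equation}\label{eq:fiber}
\Hom_\D(M_1,\pi^{-1}M_2/M_2)\cong\Hom_\D(M_1,M_2/\pi M_2).
\end{equation}
The projection is a morphism on each locally closed piece where the volumes of $M_1$ and $M_2$ are constant. So we may count dimensions fiberwise.

\begin{proposition}\label{prop:upper}
We have $\eps(\gamma)\le\min(c_1,h_2)-\frac12(m_2-1)(c_2-h_2)$.
\end{proposition}

\begin{proof}
Fix the types $\nu=\nu(M_1/VM_1)$ and $\nu'=\nu(M_2/\pi M_2)$, which have sizes $c_1$ and $h_2$. Apply Proposition~\ref{prop:KL} to $(N_1,V)$ and to $(N_2,\pi)$, and apply Lemma~\ref{lem:hom} to \eqref{eq:fiber}. By \eqref{eq:dimF} and \eqref{eq:part}, the corresponding part of $\M^\gamma$ has dimension at most
\[\delta(m_1,c_1)-\beta(\nu)+\delta(m_2,h_2)-\beta(\nu')+\langle\nu,\nu'\rangle\le\delta(m_1,c_1)+\delta(m_2,h_2)+\min(c_1,h_2).\]
Finally, $\delta(m_2,h_2)-\delta(m_2,c_2)\le-\frac12(m_2-1)(c_2-h_2)$, because $\gcd(m_2,h_2)$ divides $g_2$.
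\end{proof}

\begin{proposition}\label{prop:sharp}
Assume that $g_2=1$ and $m\le h$. If $p=2$, assume also that $g_1\ge2$. Then
\[\eps(\gamma)=h-\tfrac12(m-1)(c-h).\]
\end{proposition}

\begin{proof}
Since $m$ is coprime to $h$ and to $c$, Proposition~\ref{prop:upper} reduces us to showing that $\dim\M^\gamma\ge\delta(m_1,c_1)+\delta(m,h)+h$.

We will choose a direct summand $N'$ of $N_1$, a family $\mathcal A\subset\M(N')$ of codimension at most $\alpha$, and a family $\mathcal B$ of $\cO_K$-stable lattices in $\M(N_2)$. They will satisfy
\[\dim\Hom_\D(M',H)\ge\eta\qquad\text{for all }M'\in\mathcal A,\ M_2\in\mathcal B,\ H=M_2/\pi M_2.\]
By Lemma~\ref{lem:ext}, the lattices $M_1$ whose projection $M'$ to $N'$ lies in $\mathcal A$ have codimension at most $\alpha$ in $\M(N_1)$. Moreover $\Hom_\D(M',H)\subset\Hom_\D(M_1,H)$. So it is enough to arrange that
\begin{equation}\label{eq:goal}
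\dim\mathcal B+\eta-\alpha\ge\delta(m,h)+h.
\end{equation}

\emph{Case 1: $p$ is odd.} Here $h\le c$. Let $N'$ have type $(m,c)$, and let $\mathcal A$ be the family of Lemma~\ref{lem:R}, so that $\alpha=\binom m2$. Let $\mathcal B$ consist of the $\cO_K$-stable lattices with $\pi M_2\subset FM_2\subset M_2$. They satisfy $VM_2\subset p\pi^{-1}M_2\subset\pi M_2$, so they are Dieudonn\'e lattices and $VH=0$. By \eqref{eq:dimmin}, $\dim\mathcal B=\delta(m,h)-\binom m2$.

The types of $M'/VM'$ and $H$ both have first part $m$, and they have sizes $c$ and $h$. Apply \eqref{eq:part} to the remaining parts. Lemma~\ref{lem:hom} then allows $\eta=m^2+h-m$, and \eqref{eq:goal} holds.

\emph{Case 2: $p=2$.} Here $h=n$ and $H=M_2/pM_2$. Let $\mathcal B$ be the family of Lemma~\ref{lem:R} in $N_2$. Then
\[\dim\mathcal B\ge\delta(m,c)-\tbinom m2=\delta(m,n)-m(m-1).\]
From $VM_2\subset FM_2$ we get $V^2H=0$ and $pM_2\subset F^2M_2$. So the type of $H$ begins with $(m,m)$.

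Let $N'$ have type $(2m,2c)$. Let $\mathcal A$ consist of the lattices $M'$ with
\[FQ\subset M'\subset Q,\qquad\len M'/FQ=m,\qquad M'+UM'=Q\]
for some lattice $Q=Rv$ in $N'$. Such an $M'$ is a Dieudonn\'e lattice, and it determines $Q$. For fixed $Q$, these lattices form an open subset of the Grassmannian of $m$-planes in $Q/FQ$. It is non-empty, as it contains the span of $v,U^2v,\dots,U^{2m-2}v$. By Lemma~\ref{lem:R} we may take $\alpha=\binom{2m}2-m^2=m(m-1)$.

Let $\mathfrak m=(F,V)\subset\D$. Then $\mathfrak mM'=F(M'+UM')=FQ$ and $\mathfrak m^2M'=F^2Q$. So $M'/VM'$ has $m$ Jordan blocks. Let $v_s\in M'$ lift their generators, and let $l_s$ be their sizes. The $2m$ vectors $Fv_s,Vv_s$ span $\mathfrak mM'/\mathfrak m^2M'$, which has length $2m$, so they form a basis of it. It follows that $l_s\ge2$ and that
\[F^{l_s}v_s\in VM'\cap\mathfrak m^2M'=V\mathfrak mM'=pM'+V^2M'.\]
We obtain a surjection
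\[\bigoplus_s\D/(\D F^{l_s}+\D p+\D V^2)\longrightarrow M'/(pM'+V^2M').\]
Both sides have length $2c+m$, so it is an isomorphism. As $p$ and $V^2$ kill $H$, we get $\Hom_\D(M',H)=\bigoplus_s\ker(F^{l_s}|H)$, which has dimension $\langle\nu(M'/VM'),\nu(H)\rangle$. Both types begin with $(m,m)$, and they have sizes $2c$ and $n$. By \eqref{eq:part} we may take $\eta=2m^2+c-m$, and \eqref{eq:goal} holds.
\end{proof}

\subsection{The largest fixed loci}
If $h=n/(p-1)$ is not an integer, then $\eps=0$. If it is an integer, then
\begin{equation}\label{eq:eps}
\eps=\max\bigl(0,\ h-\tfrac12(m-1)(c-h)\bigr).
\end{equation}
This is immediate for $p\le3$. For $p\ge5$, the integer $n$ is even, so $m$ is odd. Also $c-h\ge h$, so the second entry is positive only for $m=1$. In all cases, $\eps>0$ implies $m\le h$.

\begin{proposition}\label{prop:mixed}
Let $\gamma\in J$ be of finite order such that $\Q_p[\gamma]$ is not a field. Then $g\ge2$. If $(p,g)\ne(2,2),(3,3)$, then
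\[\codim\M^\gamma\ge(g-1)mc-\eps.\]
Equality holds for $\gamma=(1,\zeta)$ on $N_1\oplus N_2$ with $N_2$ simple, where $\zeta$ has order $p$ if $\eps>0$, and $\zeta=-1$ if $\eps=0$. For $(p,g)=(2,2)$, resp.~$(3,3)$, the inequality holds with $c+\binom m2$, resp.~$c$, in place of $\eps$.
\end{proposition}

\begin{proof}
The isocrystal $N$ is not simple, so $g\ge2$. If $\eps>0$, then $\Q_p(\zeta_p)$ embeds into $\End(N_2,F)$, since its degree divides $n$. The asserted equality is then Proposition~\ref{prop:sharp}. If $\eps=0$, then $p$ is odd, and the fixed locus of $(1,-1)$ is $\M(N_1)\times\M(N_2)$, of codimension $(g-1)mc$.

For the inequality, write $\gamma=\gamma'\gamma''$ as a product of powers of $\gamma$, with $\gamma'$ of order prime to $p$ and $\gamma''$ of order $p^a$. The algebra $\Z_p[\gamma']$ is \'etale. If it has a non-trivial idempotent, then $\M^\gamma$ lies in some $\M(N_1)\times\M(N_2)$, which has codimension $g_1g_2mc\ge(g-1)mc$. Otherwise $\Q_p[\gamma']$ is an unramified field. Then $\Q_p[\gamma'']$ cannot be a totally ramified field, so $\gamma''$ has an eigenvalue of order less than $p^a$. Replacing $\gamma$ by $(\gamma'')^{p^{a-1}}$, we may assume that $\gamma$ has order $p$ and eigenvalue $1$.

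Proposition~\ref{prop:upper} now says
\begin{equation}\label{eq:up}
\eps(\gamma)\le\min(g_1c,g_2h)-\tfrac12g_2(g_2m-1)(c-h).
\end{equation}
For $(p,g)=(2,2)$ this is $c+\binom m2$, and for $(p,g)=(3,3)$ it is at most $c$. In both cases $g_1g_2=g-1$, which proves the last assertion. In all other cases we must show that the integer
\[\Delta=(g_1-1)(g_2-1)mc+\eps-\eps(\gamma)\]
is non-negative. If $g_2=1$, this follows from \eqref{eq:eps} and \eqref{eq:up}. So let $g_2\ge2$. Note that $h\le c$ for odd $p$.

\emph{Case 1: $p$ is odd and $h\in\Z$.} We have $\min(g_1c,g_2h)-(g_1-1)(g_2-1)mc\le c$. To see this, use the first entry of the minimum if $g_1=1$, and the second otherwise. Hence
\[\Delta\ge\eps-c+(2m-1)(c-h)=\eps-h+2(m-1)(c-h)\ge0.\]

\emph{Case 2: $p\ge5$ and $h\notin\Z$.} We have $c_2-h_2\ge h_2$, so $\eps(\gamma)\le0$ if $m_2\ge3$. If $m_2=2$, then $c_2\ge4h_2-2$, and $\eps(\gamma)\le1-h_2/2<1$.

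\emph{Case 3: $p=3$ and $n$ is odd.} Now $g_2$ is even and $c-h=\frac12(c-m)>0$. If $g_1\ge2$, then $mc\ge n-1$ gives
\[\Delta>(g_2-1)(n-1)-\tfrac12g_2n=\tfrac12(g_2-2)(n-2)-1\ge-1.\]
If $g_1=1$, then $g_2\ge4$ because $g\ne3$, and $\eps(\gamma)\le c-(4m-1)(c-m)<0$.

\emph{Case 4: $p=2$.} Replacing $\gamma$ by $-\gamma$ exchanges $g_1$ and $g_2$, so we may assume $2\le g_2\le g_1$. By \eqref{eq:up}, $\eps(\gamma)\le g_1c+\binom{g_2m}2$. Therefore
\[\Delta\ge\bigl((g_2-1)m-1\bigr)\bigl((g_1-1)c-\tfrac12(g_2+1)m\bigr).\]
This is non-negative unless $g_1=g_2=2$, $m\ge2$ and $c<\frac32m$, which we now assume.

Fix $\nu=\nu(M_1/VM_1)$ and $\nu'=\nu(M_2/VM_2)$, and put $\nu_0=\nu'_0=2m$. Since $F$ identifies $M_2/VM_2$ with $FM_2/pM_2$, the type of $M_2/pM_2$ is $(\nu'_0,\nu'_1,\dots)$. By Lemma~\ref{lem:hom}, the fiber \eqref{eq:fiber} has dimension at most $\sum_{j\ge1}\nu_j\nu'_{j-1}$.

By duality, the fiber is also $\Hom_\D(M_2^\vee,M_1^\vee/pM_1^\vee)$. On the duals, $V$ is adjoint to $F$. So $V$ has type $\nu'$ on $M_2^\vee/FM_2^\vee$, which is dual to $FM_2/pM_2$, and it has type $(\nu_0,\nu_1,\dots)$ on $M_1^\vee/pM_1^\vee$. The last part of Lemma~\ref{lem:hom} gives the second bound $\sum_{j\ge1}\nu'_j\nu_{j-1}$.

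We average the two bounds and apply Proposition~\ref{prop:KL} with $\Pi=V$ to both summands. For some $\nu,\nu'$ we obtain
\begin{align*}
\eps(\gamma)&\le\tfrac12\sum_{j\ge1}(\nu_j\nu'_{j-1}+\nu'_j\nu_{j-1})-\beta(\nu)-\beta(\nu')\\
&=2c+2m^2-\tfrac14\sum_{j\ge0}\bigl((\nu'_j-\nu_{j+1})^2+(\nu_j-\nu'_{j+1})^2\bigr)
\le2c+2m^2-\tfrac12\sum_{j\ge0}b_j^2,
\end{align*}
where $b_j=\frac12(\nu_j+\nu'_j-\nu_{j+1}-\nu'_{j+1})\ge0$. We have $\sum b_j=2m$ and $\sum jb_j=2c$. Hence
\[0<8m-2c\le4b_0+3b_1+2b_2+b_3\le\Bigl(30\sum b_j^2\Bigr)^{1/2}.\]
Writing $u=c-m\geq0$, we conclude that
\[\Delta\ge\frac{m(m-5)}{10}+u\Bigl(\frac{3m}5-1\Bigr)+\frac{u^2}{15}\ge-\frac35.\]
As $\Delta$ is an integer, this finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The locus in question is the union of the $\M^\gamma$ over all non-scalar $\gamma\in J$ of finite order. On a bounded part of $\M$, an open subgroup of $J$ acts trivially, and the elements having a fixed point lie in a compact set. So the union is locally finite. It is therefore closed, and $\kappa=\min_\gamma\codim\M^\gamma$.

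If $\Q_p[\gamma]$ is a field of degree $k$, then $k\mid n_0$, and $\dim\M^\gamma=d(k,1)$ by Proposition~\ref{prop:field}. Every divisor $k>1$ of $n_0$ occurs, because the unramified extension of degree $k$ embeds into $\End(N,F)$. Together with Proposition~\ref{prop:mixed}, this proves the formulas in (1) and the bounds in (2). If $g\ge5$, then \eqref{eq:quarter} and $n\le mc+1$ give
\[4\bigl(\kappa_1-(g-1)mc\bigr)\ge(g-2)^2mc-gn\ge(g-1)(g-4)-g\ge-1.\]
Hence $\kappa_1\ge(g-1)mc$, which completes (1).

For (3), note that $d=0$ if $m_0=1$, and that $d=d(2,1)=1$ in signature $(2,2)$. In all other signatures $\kappa_1>0$ by \eqref{eq:quarter}. So it remains to examine the second term of the minimum, for $g\ge2$.

Let $p$ be odd. For $(p,g)=(3,3)$ the term is $2mc-c>0$. Otherwise it is at least $(g-1)mc-\frac n2$, which is positive outside signature $(2,2)$.

For $p=2$ and $g\ge3$ the term equals
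\[(g-3)mc+(2m-1)(c-m)+3\tbinom m2,\]
which vanishes exactly in signature $(3,3)$.

For $p=g=2$ the term in (2) equals $(m-1)(c-\frac m2)$, which is positive if $m\ge2$. If $m=1$, take $\gamma=(1,-1)$. The fiber \eqref{eq:fiber} contains $\Hom_\D(M_1,FM_2/pM_2)$. By Lemma~\ref{lem:hom} and \eqref{eq:part}, this has dimension at least $c=d$. So $\kappa=0$.
\end{proof}

\begin{remark}\label{rem:exc}
Neither exception in Theorem~\ref{thm:local}(1) can be dropped. For $p=g=2$ and $m=1$, the formula would give $-1$. For $p=3$ and signature $(3,12)$ we have $d=12$, and the formula would give $8$. However, take $\gamma$ of order $3$ with $(g_1,g_2)=(1,2)$. By \eqref{eq:dim}, the $\cO_K$-stable Dieudonn\'e lattices $M_2$ for which $H=M_2/\pi M_2$ is a single Jordan block form a family of dimension $2$. For these, $VH\subset\ker F=F^4H$, which is a line. Taking $M_1=\D/\D(F^4-V)$, the fiber \eqref{eq:fiber} has dimension at least $4$. Hence $\kappa\le6$.
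\end{remark}

\section{Extra automorphisms on the basic stratum}\label{sec:global}

\begin{lemma}\label{lem:global}
Let $B$ be arbitrary. There is an element $\gamma\in I^1\setminus L$ of order $t$ for which $L[\gamma]$ is a field if and only if $K=L(\zeta_t)$ is admissible. Every such $\gamma$ satisfies $\dim\M^\gamma=d(k,r)$.
\end{lemma}

\begin{proof}
Such a $\gamma$ exists if and only if $K\neq L$ and there is an $L$-embedding $K\to E$ under which $\dagger$ induces complex conjugation. The field $K$ embeds into $E$ if and only if $k\mid n_0$ and the index of $E\otimes_LK$ divides $n_0/k$. The local degrees of $K$ above $v$ are all equal to $k/r_v$. So the condition on the index says that $\frac{n_0}{r_v}\inv_v(E)=0$ for all finite $v$. By \eqref{eq:E}, the invariant of $E$ is $\pm m_0/n_0$ at the places above $p$, and it is $-\inv_v(B)$ elsewhere. Thus $K$ embeds into $E$ if and only if (a) and (b) hold. Lemma~\ref{lem:emb}(2) gives the first assertion.

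The reduced characteristic polynomial of $\gamma$ is the $(n_0/k)$-th power of its minimal polynomial over $L$. It is also the characteristic polynomial of $\gamma$ on $N$. Hence the $r$ factors of $\Q_p[\gamma]=K\otimes_LL_{\mathfrak p}$ cut $N$ into summands of equal height, and Proposition~\ref{prop:field} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
The index of $E$ is the least common multiple of its local indices. By \eqref{eq:E} it equals $\operatorname{lcm}(\ind B,n)=n_0$. So $E$ is a division algebra, and $L[\gamma]$ is a field for every $\gamma\in E$. Part (1) follows from Lemmas~\ref{lem:unif} and~\ref{lem:global}, and the inequality in (2) follows from \eqref{eq:quarter}.

As $\cS_{b_0}$ is equidimensional, Oort's conjecture is equivalent to $\codim Z>0$. The number $m_0c_0-n_0=(m_0-1)(c_0-1)-1$ is positive unless $m_0=1$ or the signature is $(2,2)$. This proves (2). If $m_0=1$, then $d=0$, and the conjecture holds if and only if $Z$ is empty. In signature $(2,2)$ we have $d=d(2,1)=1$ and $d(2,2)=d(4,1)=d(4,2)=0$. So (3) follows from (1).
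\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
An element of $E\setminus L$ acts on $N$ by a non-scalar endomorphism. Hence $\codim Z\ge\kappa$ by Lemma~\ref{lem:unif}.

Now let $B=L$. By the same lemma, we have to minimize $\codim\M^\gamma$ over all $\gamma\in I^1\setminus L$ of finite order. By Lemma~\ref{lem:global}, the elements for which $L[\gamma]$ is a field contribute exactly the numbers $d-d(k,r)$ with $K$ admissible. By Proposition~\ref{prop:mixed}, the other elements contribute at least $(g-1)mc-\eps$.

It remains to attain this value. By \eqref{eq:E}, $E\cong\Mat_g(E_0)$ for a division algebra $E_0$ of degree $n$ which is ramified only at $\mathfrak p$ and $\mathfrak p^*$. Put $\zeta=\zeta_p$ if $\eps>0$, and $\zeta=-1$ otherwise. The degree of $L(\zeta)$ over $L$ divides $n$, and $L(\zeta)$ has only one place above each of $\mathfrak p$ and $\mathfrak p^*$. So it embeds into $E_0$. We obtain an embedding
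\[L\times L(\zeta)\subset\Mat_{g-1}(E_0)\times E_0\subset E.\]
By Lemma~\ref{lem:emb}(1), some conjugate of $(1,\zeta)$ lies in $I^1$. By Proposition~\ref{prop:mixed}, its fixed locus has codimension $(g-1)mc-\eps$. The last assertion now follows from Theorem~\ref{thm:local}(1).
\end{proof}

\begin{example}\label{ex}
Both outcomes occur in Theorem~\ref{thm:simple}(3). Let $L=\Q(\zeta_4)$. Every non-trivial extension $L(\zeta)/L$ has even degree. So for odd $n_0$ there is no admissible field, and $Z$ is empty. In particular, Oort's conjecture holds in signature $(1,n_0-1)$.

On the other hand, let $p=5$, and let $B$ be the division algebra of degree $4$ with invariants $\frac14,-\frac14$ at the two places above each of $17$ and $29$. By the parity criterion in \cite[\S2]{Clo}, there is a datum of signature $(2,2)$ for which $\mathbf G$ is quasi-split at all primes that do not split in $L$. Since $5$, $17$ and $29$ are congruent to $2$ modulo $3$, the field $L(\zeta_3)$ is admissible with $(k,r)=(2,1)$. For a suitable lattice, every point of some irreducible component of $\cS_{b_0}$ therefore has an automorphism of order $3$. So the signature $(2,2)$, which is set aside in the proofs of \cite{PSV}, should also be excluded from the statement of \cite[Theorem 1.2]{PSV}.
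\end{example}

\begin{remark}
Let $p=2$, and let the signature be $(3,3)$, or $(2,c_0)$ with $c_0\geq4$ even. Then Oort's conjecture depends on the global datum. It holds for division algebras of degree $n_0$, by Theorem~\ref{thm:simple}. For $B=L$ it fails for a suitable lattice. Indeed, the involution $(1,-1)$ with $g_2=1$ has a fixed locus of dimension $d$, as we saw in Section~\ref{sec:fix}, and Lemma~\ref{lem:emb}(1) realizes it in $I^1$.
\end{remark}

\end{document}
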